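\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\dl}{\<\!\<}
\newcommand{\dr}{\>\!\>}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[Hydrodynamic Limit]{Hydrodynamic Limit for Interacting Exclusion Processes in random media with slow bonds in dimension $\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

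\begin{document}

\begin{abstract}
On the discrete $d$-dimensional torus we consider an exclusion process whose particles interact through a finite range Hamiltonian. Couplings, external fields and conductances are random and bounded, and the bonds crossing a smooth surface have rates of order $N^{-1}$. We prove a quenched hydrodynamic limit. The equation is of Stefan type, with a nonlinear transmission condition on the surface. In dimension two the result holds at every temperature for every attractive interaction with finitely dependent disorder, in particular for the random field Ising model. In any dimension it holds for random bond ferromagnets at every temperature, and for general interactions at high temperature. The main step is a decomposition of closed forms which needs no spectral gap and survives Griffiths singularities. We also prove that planar attractive systems with finitely dependent disorder are weakly mixing at almost every chemical potential.
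\end{abstract}

\maketitle

\section{Introduction}

In an exclusion process, particles hop along the bonds of a graph and each site holds at most one of them. In a lattice gas they also attract or repel each other, and the rate of a jump depends on the change of energy that it produces. This is the Kawasaki dynamics. A non-homogeneous medium acts on the gas through the conductances of the bonds, the energies of the sites and the strength of the couplings. A basic example is the random field Ising model, which de Gennes \cite{dg} proposed for a fluid in a porous solid.

This paper derives the macroscopic equation of such gases in dimension $d\ge2$, allowing also a permeable membrane which remains visible in the limit.

When the medium acts only on the conductances and the only interaction is the exclusion rule, the problem reduces to the motion of one particle, see \cite{f,j}. In that setting Franco, Neumann and Valle \cite{fnv} introduced a membrane of slow bonds and obtained the heat equation with a linear transmission condition; see also \cite{ft}. Interacting gases admit no such reduction and are in general non-gradient. Varadhan's method \cite{v} gives their limit for Bernoulli equilibria \cite{fuy}, and for homogeneous interactions which are strongly mixing at all chemical potentials \cite{vy}. Disorder has been treated for product equilibria: on the sites in \cite{fm,q}, on the bonds in \cite{fgw}. Phase transitions are allowed in \cite{r}, for a gradient model. We know of no earlier result for a non-gradient gas whose Hamiltonian has both interaction and disorder.

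The obstacle is the spectral gap of order $\ell^{-2}$ in boxes of side $\ell$, on which the non-gradient method rests, see \cite{kl,bs}. This bound fails at phase coexistence \cite{ccm}. In a random medium one cannot restore uniform mixing by discarding a few chemical potentials. For a whole interval of them there may be arbitrarily large regions close to coexistence, and then even the Glauber dynamics has no gap. These are the Griffiths singularities \cite{cmm}.

We ask instead that, for Lebesgue almost every chemical potential, the time the Glauber dynamics needs to forget its initial state at one site has finite moments after averaging over the medium. Under this hypothesis the density solves $\p_t\rho=\operatorname{div}(\sigma(h)\nabla h)$, where $h=h(\rho)$ is the chemical potential and $\sigma$ is the conductivity. Since $h$ is constant on coexistence intervals, this is a Stefan problem. The flux through the membrane is the jump of $e^h/(1+e^h)$.

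We then verify the hypothesis in three situations. In the plane it holds for \emph{every} attractive interaction with bounded, finitely dependent disorder. The closest static results are \cite{dx,ahp}, which treat the Ising model in a Gaussian field. In any dimension it holds for random bond ferromagnets, and at high temperature. For the random field model at low temperature in $d\ge3$ we have not verified it, and there our theorem is conditional.

Two arguments replace the spectral gap. First, we prove Varadhan's decomposition of closed forms by storing excess particles in a random set of sites where the Gibbs measure is exactly Bernoulli. This removes the conservation law and lets us localize with the Glauber dynamics. Second, an energy balance in the spirit of \cite{ss,fs} shows that no current flows where the chemical potential is exceptional, so that nothing needs to be known there.

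Section \ref{2} contains the model and the statements. Section \ref{3} treats closed forms and the conductivity, and Section \ref{4} verifies the hypothesis. The hydrodynamic limit is obtained in Section \ref{5}.

\section{Notation and Results}\label{2}

For $x\in\bb Z^d$ let $|x|$ be the maximum norm, $\<x\>=1+|x|$, $Q_k(x)=\{y:|y-x|\le k\}$ and $Q_k=Q_k(0)$. For $\eta\in\Omega=\{0,1\}^{\bb Z^d}$, the configuration $\eta^x$ is obtained by flipping $\eta_x$, and $\eta^{xy}$ by exchanging $\eta_x$ and $\eta_y$. Put $D_xg(\eta)=g(\eta^x)-g(\eta)$ and $\nabla_{xy}g(\eta)=g(\eta^{xy})-g(\eta)$. For a nearest neighbor bond $b$ we write $\eta^b$ and $\nabla_b$. Translations are denoted by $\tau_x$, the number of particles in $A$ by $N_A$, and $\cut_K(v)=\max(-K,\min(v,K))$.

Fix constants $r\in\bb N$, $B$ and $C_*$. An \emph{environment} is a family $\alpha=(J_A,\xi_b)$. The numbers $J_A$ are indexed by the nonempty sets of diameter at most $r$, and $\sum_{A\ni x}|J_A|\le B$. The function $\xi_b:\Omega\to[C_*^{-1},C_*]$ depends on the sites within distance $r$ of $b$, and $\xi_b(\eta^b)=\xi_b(\eta)$. With $\eta_A=\prod_{x\in A}\eta_x$, the formal Hamiltonian, the local energies and the rates are
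\[
H=\sum_AJ_A\eta_A\,,\qquad E_x=\sum_{A\ni x}J_A\eta_{A\setminus x}\,,\qquad c_b=\xi_b\,e^{-\nabla_bH/2}\,.
\]
The temperature is absorbed in $J$. The environment has a law $\PP$ which is stationary, ergodic, and invariant under permutations and reflections of the coordinates. The interaction is \emph{attractive} if every $E_x$ is nonincreasing in $\eta$.

A measure on $\Omega$ is Gibbs with chemical potential $h\in[-\infty,\infty]$ if, given the other sites, $\eta_x=1$ has probability $(1+e^{E_x-h})^{-1}$. We use the following standard facts. The pressure $\mf p(h)$ exists, is not random and is strictly convex. The mean density of a translation covariant Gibbs measure is a subgradient of $\mf p$ at $h$. The free energy $\mf f(a)=\sup_h\{ha-\mf p(h)\}$ is continuous on $[0,1]$, and its maximizer $h(a)\in[-\infty,\infty]$ is continuous and nondecreasing. We write
\[
\vt=\frac{e^h}{1+e^h}\,,\qquad \Theta(a)=\frac{e^{h(a)}}{1+e^{h(a)}}\,.
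\]

Let $\Lambda\subset\bb T^d$ be a closed region, possibly empty, with smooth boundary and exterior unit normal $\vec\zeta$. Put $U=\bb T^d\setminus\p\Lambda$. The environment on the discrete torus $\bb T^d_N$ is read from $\{0,\dots,N-1\}^d$. A bond $b$ of $\bb T^d_N$ is \emph{slow} if it has one endpoint $b^-$ in $N\Lambda$ and the other, $b^+$, outside. As in \cite{fnv}, a slow bond with direction $e_j$ has conductance $\xi^N_b=|\vec\zeta\cdot e_j|/N$, the normal being taken at a crossing point. For the other bonds, $\xi^N_b=\xi_b$.

We take the membrane to be inert: the Hamiltonian $H_N$ omits the sets $A$ which contain an endpoint of a slow bond. The process $\eta_t$ has generator $N^2L_N$, where
\[
L_N=\sum_bc^N_b\,\nabla_b\,,\qquad c_b^N=\xi_b^N e^{-\nabla_bH_N/2}\,.
\]
Its law with initial distribution $\mu_N$ is $\bb P^\alpha_{\mu_N}$. The probability $\nu\propto e^{-H_N}$ is reversible. The sequence $\mu_N$ is \emph{associated} to a measurable $\gamma:\bb T^d\to[0,1]$ if $N^{-d}\sum_xG(x/N)\eta_x\to\int G\gamma\,du$ in $\mu_N$-probability for every continuous $G$.

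\subsection{The conductivity $\sigma$}

Fix $h\in\bb R$. In the heat-bath dynamics each site $x$, at rate one, draws a uniform variable. It becomes occupied if this variable is below $(1+e^{E_x-h})^{-1}$, and empty otherwise. All initial states use the same clocks and variables. Let $\beta_x(t)$ be the probability, given $\alpha$, that the value at $x$ at time $t$ is not the same for all initial states.

\begin{definition}
The chemical potential $h$ is regular if $\EE\beta_0(t)=O(t^{-n})$ for every $n$.
\end{definition}

\begin{theorem}\label{reg}
Lebesgue almost every $h$ is regular in each of the following cases:
\begin{itemize}
\item[(i)] $d=2$, the interaction is attractive, and $(J_A)$ has a finite range of dependence;
\item[(ii)] $H=-\sum_{\{x,y\}}K_{xy}(2\eta_x-1)(2\eta_y-1)$, with random couplings $K_{xy}\ge0$;
\item[(iii)] $B<2(2r+1)^{-d}$.
\end{itemize}
\end{theorem}

For regular $h$ there is almost surely a single Gibbs measure $\mu=\mu^\alpha_h$, since Gibbs measures are invariant for the heat-bath dynamics. In particular $\mu$ is tail trivial. Let $\bar\mu=\PP(d\alpha)\mu_h^\alpha(d\eta)$.

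A \emph{form} is an element $\om$ of $L^2(\bar\mu)^d$, and $\om_b=\tau_x\om_j$ for $b=\{x,x+e_j\}$. It is \emph{closed} if, almost surely, the sum $\sum_k\om_{b_k}(\eta^{(k-1)})$ along a finite sequence of exchanges $\eta^{(k)}=(\eta^{(k-1)})^{b_k}$ depends only on the initial and final configurations $\eta,\eta'$. We denote this sum by $\om(\eta,\eta')$, and put $\om_{xy}(\eta)=\om(\eta,\eta^{xy})$. Examples are the forms $\mf e^i_j=\mathbf 1_{\{i=j\}}(\eta_0-\eta_{e_j})$ and the \emph{exact} forms $(\nabla\Gamma_g)_j=\nabla_{0e_j}\sum_x\tau_xg$, where $g(\alpha,\eta)$ is continuous and local. Define
\[
\dl\om,\om'\dr=\frac12\sum_{j=1}^d\bar\mu\big[c_{\{0,e_j\}}\om_j\om_j'\big]\,,\qquad
\sigma(h)=\inf_g\,\dl\mf e^1+\nabla\Gamma_g,\mf e^1+\nabla\Gamma_g\dr\,.
\]
This is the variational form of the Green--Kubo formula.

\begin{theorem}\label{forms}
Let $h$ be regular and let $\om$ be a closed form.
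\begin{itemize}
\item[(a)] There is $p\in\bb R^d$ such that $\om-\sum_jp_j\mf e^j$ is an $L^2$ limit of exact forms.
\item[(b)] If $\dl\om,\nabla\Gamma_g\dr=0$ for all $g$, then $\dl\om,\mf e^j\dr=\sigma(h)p_j$ and $\dl\om,\om\dr=\sigma(h)\,p\cdot p$.
\item[(c)] $C^{-1}\vt(1-\vt)\le\sigma(h)\le C\vt(1-\vt)$, with $C$ independent of $h$.
\end{itemize}
\end{theorem}

\subsection{The hydrodynamic equation}

Assume that almost every $h$ is regular, and set $\mc A(\vt)=\int_{-\infty}^{h}\sigma(s)\,ds$. By (c), $\mc A$ is increasing and bi-Lipschitz on $[0,1]$. For $G\in H^1(U)$, let $G^+$ and $G^-$ be the traces on $\p\Lambda$ from outside and inside, and $[G]=G^+-G^-$. The equation is
\begin{equation}\label{edp}
\left\{\begin{array}{ll}
\p_t\rho=\Delta\mc A(\vt)\,,\quad \vt=\Theta(\rho)\,,&\text{in }U\,,\\
\p_{\vec\zeta}\,\mc A(\vt)^+=\p_{\vec\zeta}\,\mc A(\vt)^-=[\vt]\,,&\text{on }\p\Lambda\,,\\
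\rho(0,\cdot)=\gamma\,.&
\end{array}\right.
\end{equation}
A function $\rho$ with values in $[0,1]$ is a \emph{weak solution} if $\vt\in L^2(0,t;H^1(U))$ and
\begin{equation}\label{weak}
\<\rho_t,G\>-\<\gamma,G\>+\int_0^t\Big\{\int_U\nabla\mc A(\vt_s)\cdot\nabla G\,du+\int_{\p\Lambda}[\vt_s][G]\,dS\Big\}ds=0
\end{equation}
for all $t>0$ and $G\in H^1(U)$. Here $\<\cdot,\cdot\>$ is the inner product of $L^2(\bb T^d)$.

\begin{theorem}\label{main}
Assume that almost every $h$ is regular, as in the three cases of Theorem \ref{reg}. For $\PP$-almost every $\alpha$ the following holds. If $\mu_N$ is associated to a measurable profile $\gamma$, then for every $t\ge0$, $\delta>0$ and $G\in C(\bb T^d)$,
\[
\lim_{N\to\infty}\bb P^\alpha_{\mu_N}\Big\{\Big|\frac1{N^d}\sum_{x\in\bb T_N^d}G(x/N)\eta_t(x)-\<\rho_t,G\>\Big|>\delta\Big\}=0\,,
\]
where $\rho$ is the unique weak solution of \eqref{edp}.
\end{theorem}

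For $J=0$ and $\xi=1$ one has $\mc A(\Theta(\rho))=\rho$, and we recover the limit of \cite{fnv}.

\section{The conductivity $\sigma$}\label{3}

Here $\|\cdot\|$ is the norm of $L^2(\mu)$ for fixed $\alpha$, and $\|g\|_w=\|g\sqrt w\|$.

\subsection{Long exchanges}

Call $\mu$ \emph{canonical} if $\mu[g(\eta^b)]=\mu[ge^{-\nabla_bH}]$ for all $b$ and $g$. Let $\mc C$ be a set of sites at mutual distances larger than $r$. Given $\eta$, declare each $x\in\mc C$ a \emph{station}, independently, with probability
\[
\tfrac12e^{E_x\eta_x-B}\in[\tfrac12e^{-2B},\tfrac12]\,.
\]
Given $\eta$ outside $\mc C$, the joint weight of the configuration and the stations has a factor $\frac12e^{-B}$ for each station, and a factor $e^{-E_x\eta_x}-\frac12e^{-B}$ for each other site of $\mc C$. Hence permuting the values at the stations preserves the joint law, and any transposition inside $\mc C$ changes it by a bounded factor. If $\mu$ is Gibbs, then given the set of stations and all other values, the values at the stations are independent Bernoulli variables of parameter $\vt$. Put $R=dr+1$.

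The first lemma is a version of the moving particle lemma, compare \cite{sy,q}.

\begin{lemma}\label{move}
Let $\mu$ be canonical and let $\mc P$ be a shortest lattice path from $x$ to $y$. There are positive operators $K_b$, with norms at most $C(d,r,B)$ in $L^2(\mu)$ and $L^\infty(\mu)$, such that $|\om_{xy}|\le\sum_{b\in\mc P}K_b|\om_b|$ for every closed family $(\om_b)$.
\end{lemma}

\begin{proof}
Let $n$ be the length of $\mc P$ and $z$ its midpoint. Iterating $(x\,y)=(x\,z)(z\,y)(x\,z)$, we bound $|\om_{xy}|$ by at most $Cn^2$ terms $|\om_b|\circ\pi$, where $\pi$ is a product of at most $C\log n$ transpositions. This proves the claim with norms $Cn^C$.

For large $n$, let $\mc C\subset\mc P$ contain $x$ and $y$ and have gaps between $R$ and $2R$. Let $s_1,\dots,s_m$ be the stations strictly between $s_0=x$ and $s_{m+1}=y$, and $t_i=(s_i\,s_{i+1})$. Then $(x\,y)=t_0t_1\cdots t_m\cdots t_1t_0$, and only three of these factors can alter the joint law. So $|\om_{xy}|$ is bounded by a sum, over pairs $z,z'\in\mc C$, of at most two terms
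\[
E\big[\mathbf 1\{z,z'\text{ are consecutive among the }s_i\}\,|\om_{zz'}|(\pi\eta)\,\big|\,\eta\big]\,,
\]
where $\pi$ depends on the stations and changes the joint law by a bounded factor. Given $\eta$, the event has probability at most $Ce^{-c|z-z'|}$. By the conditional Cauchy--Schwarz inequality, this term is obtained from $|\om_{zz'}|$ by a positive operator of exponentially small norm in $|z-z'|$. Apply the polynomial bound to $\om_{zz'}$ and sum.
\end{proof}

The lemma also holds on the torus, for $\nu$ and $\om_b=\nabla_bF$. Taking $\mc C=R\bb Ze_j$, let $q_k^j(\alpha,\eta)\le Ce^{-ck}$ be the probability that $0$ and $kRe_j$ are consecutive stations.

\begin{lemma}\label{tilt}
Let $h$ be regular and $\om$ closed. There is $p\in\bb R^d$, called the tilt of $\om$, such that $\om_{0y}-(p\cdot y)(\eta_0-\eta_y)=o(|y|)$ in $L^2(\bar\mu)$. Moreover,
\begin{equation}\label{station}
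\sum_{k\ge1}\bar\mu\big[q^j_k\,\eta_0\,\om_{0,kRe_j}\big]=R\,\vt(1-\vt)\,p_j\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be the first empty site among $e_j,2e_j,\dots$, and $Y=(1-\eta_0)\om(\eta^0,\eta^z)$. Since $z$ has a geometric tail, $Y$ is integrable by Lemma \ref{move}. Let $y=ne_j$. If $\eta_0=\eta_y=0$, then
\[
\sum_{0\le a<n}\tau_{ae_j}Y(\eta)=\om_{0y}(\eta^0)=-\om_{0y}(\eta^y)\,.
\]
Divided by $n$, this sum converges to a $\tau_{e_j}$-invariant variable $p_j$. By tail triviality, $p_j$ depends only on $\alpha$. A flip changes $\mu$ by a bounded factor, so $n^{-1}\om_{0y}-p_j(\eta_0-\eta_y)\to0$ in probability.

Splitting $|\om_b|$ in Lemma \ref{move} into a bounded part and a part small in $L^2$, we see that $(\om_{0y}/n)^2$ is uniformly integrable. Thus the convergence holds in $L^2$. The transposition $(0\;y)$ is conjugate to $(e_i\;\,y+e_i)$ by two nearest neighbor exchanges. Hence $\tau_{e_i}p_j=p_j$, and $p_j$ is constant. For general $y$, subtract $\sum p_j\mf e^j$ from $\om$ and write $(0\;y)$ as a product of at most $2d$ transpositions in coordinate directions.

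Now let $s,s'$ be the first and last stations in $\{0,Re_j,\dots,nRe_j\}$. Condition on the stations and on the other values. On the remaining finite set of configurations, $\om$ is the gradient of a function $F$. By exchangeability, $E[\eta_z\om_{zz'}]=E[F(\eta_{z'}-\eta_z)]$ for stations $z,z'$. These quantities telescope, so that after averaging
\[
E[\eta_s\om_{ss'}]=\sum_{k=1}^n(n-k+1)\,\bar\mu\big[q^j_k\eta_0\om_{0,kRe_j}\big]\,.
\]
Given $\eta$, the distances from $s,s'$ to the ends have geometric tails. By the first part, the left side is $nRp_j\vt(1-\vt)+o(n)$.
\end{proof}

\subsection{Heat-bath estimates}

Fix a regular $h$; constants may now depend on it. A \emph{weight} is a stationary field $W_x(\alpha)\ge1$ with all moments finite. Below, $n$ is as large as we wish, and $W$ is a weight which depends on $n$ and may change from line to line. Almost surely $W_x=O(\<x\>^{1/4})$, and the averages of $W$ over $Q_\ell$ converge.

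Since $\beta_x$ is nonincreasing, regularity gives $\beta_x(t)\le W_xt^{-n}$. Fix $\kappa\in(0,1)$ such that information from a given site travels a distance $\rho/3$ in time $\kappa\rho$ with probability at most $Ce^{-c\rho}$. Suppose that all sites of $Q_{2\rho}(x)$ are updated during $[0,\kappa\rho]$, while the others follow any fixed schedule. Two initial states which agree outside $Q_\rho(x)$ then satisfy
\begin{equation}\label{coal}
P(\text{they differ at time }\kappa\rho)\le C\rho^de^{-c\rho}+\sum_{y\in Q_{2\rho}(x)}\beta_y(\kappa\rho)\le W_x\rho^{-n}\,.
\end{equation}
Indeed, unless information travels fast, they agree outside $Q_{3\rho/2}(x)$, and inside this cube both follow the unrestricted dynamics.

Let $P_t$ be the heat-bath semigroup. Let $T_k$ be the Markov kernel obtained by updating each site $y$ only until time $a(y)=\frac\kappa2(|y|-k)^+$. Both preserve $\mu$. Let $T$ be either of them, and put $d_x=t$ for $P_t$ and $d_x=(|x|-k)^+$ for $T_k$. For every $\eta$ and $\rho\ge0$, the results of $T$ started from $\eta$ and $\eta^x$ satisfy
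\begin{equation}\label{disc}
P(\text{they differ at some }y\text{ with }|y-x|\ge\rho)\le W_x(1+\rho+d_x)^{-n}\,.
\end{equation}
For $\rho\le C(d_x+r)$ this follows from \eqref{coal} at radius $d_x/4$. For larger $\rho$, all updates in $Q_{\rho+r}(x)$ stop before time $\kappa\rho$, and we use the choice of $\kappa$.

\begin{lemma}\label{grad}
Let $w>0$ satisfy $w(\eta)\le C_0\rho^{n_0}w(\eta')$ whenever $\eta,\eta'$ agree outside a cube of radius $\rho\ge1$. Let $\mc E$ be the set where $Tw^{-2}(\eta)$ and $Tw^{-2}(\eta^x)$ are at most $C_1$. For bounded $\Psi$,
\[
\|\mathbf 1_{\mc E}D_xT\Psi\|\le C_1^{1/4}\,W_x\<d_x\>^{-n}\sum_y\<x-y\>^{-n}\|D_y\Psi\|_w\,,
\]
where $W$ depends on $w$ only through $C_0,n_0$. In particular, for local $g$,
\begin{equation}\label{poinc}
\Var_\mu(g)\le\sum_xW_x\|D_xg\|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta_0,\zeta_0'$ be the coupled results of $T$. Put $\rho_i=2^i$, and let $S_i$ be the dynamics in $Q_{2\rho_i}(x)$ run for time $\rho_i$. Obtain $\zeta_{i+1},\zeta_{i+1}'$ from $\zeta_i,\zeta_i'$ by applying $S_i$ with common fresh noise. If $\zeta_0,\zeta'_0$ agree outside $Q_{\rho_i}(x)$, so do $\zeta_i,\zeta'_i$. By \eqref{coal} and \eqref{disc}, the event $F_i=\{\zeta_i\ne\zeta_i'\}$ has probability at most $W_x\<d_x\>^{-n'}\rho_i^{-n'}$, with $n'$ arbitrary.

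Let $U_i=|\Psi-S_i\Psi|$. Telescoping gives
\[
|D_xT\Psi(\eta)|\le\sum_{i\ge0}E\big[\mathbf 1_{F_i}\big(U_i(\zeta_i)+U_i(\zeta_i')\big)\big]\,.
\]
By H\"older's inequality,
\[
E[\mathbf 1_{F_i}U_i(\zeta_i)]\le P(F_i)^{1/4}\,E[w(\zeta_i)^{-2}]^{1/4}\,E[(wU_i^2)(\zeta_i)]^{1/2}\,.
\]
On $\mc E$ the middle factor is at most $CC_1^{1/4}\rho_i^{n_0/2}$. The last one has $L^2(\mu)$ norm $\|U_i\|_w$, by invariance of $\mu$. The same bounds hold for $\zeta_i'$, up to a constant. Integrating the generator of $S_i$ in time,
\[
\|U_i\|_w\le C\rho_i^{1+n_0/2}\sum_{y\in Q_{2\rho_i}(x)}\|D_y\Psi\|_w\,.
\]
Summing over $i$ gives the first claim. For the second, take $w=1$ and use $\Var_\mu(g)\le\int_0^\infty\sum_x\|D_xP_tg\|^2dt$.
\end{proof}

\begin{lemma}\label{conc}
Let $Q=Q_{5\ell}$. There is a non-random $c_0>0$ such that, almost surely, for large $\ell$, all $k,\eta$ and $0\le s\le\log\ell$, the number $N_Q$ deviates from its mean by more than $s\ell^{d/2}$ with probability at most $2e^{-c_0s^2}$. This holds under $T_k(\eta,\cdot)$ and under $\mu$.
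\end{lemma}

\begin{proof}
Consider the Doob martingale of the final value of $N_Q$. After time $t$, the remaining evolution is $T_{k+2t/\kappa}$. By \eqref{disc}, an update of $y$ at time $t$ changes the martingale by at most $W_y(1+\dist(y,Q)+a(y)-t)^{-n}$. So its jumps are $O(\ell^{1/4})$, and its predictable quadratic variation is at most $C\ell^d$ for large $\ell$. Bernstein's inequality for martingales gives the claim. For $\mu$, argue in the same way with $P_t$ and let $t\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{forms}}

\textbf{(a)} Subtracting $\sum p_j\mf e^j$, we assume that the tilt is zero. Let $\psi\in L^2(\bar\mu)^d$ be orthogonal, in that space, to the exact forms. Testing with products $g_1(\alpha)g(\eta)$, we get that almost surely
\begin{equation}\label{div}
\sum_b\mu[\psi_b\nabla_bg]=0\quad\text{for all local }g\,.
\end{equation}
We must show that $\sum_j\bar\mu[\psi_j\om_j]=0$. As in \cite{v}, we look for $g$ whose gradient is close to $\om$ in a large cube and has a negligible boundary term.

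Let $Q=Q_{5\ell}$, let $M$ be the large non-random constant chosen in Step 1, and put
\[
u_x=\ell^{-d}\sum_{y\in Q_{M\ell}}\|\om_{xy}\|\,,\qquad x\in Q\,.
\]
By Lemma \ref{tilt}, $\sum_Qu_x^2=o(\ell^{d+2})$ almost surely along a subsequence. Lemma \ref{move}, applied to paths close to straight segments, gives $u_x\le C\sum_{b\subset Q_{M\ell}}\<\dist(x,b)\>^{1-d}\|\om_b\|$. By Young's inequality and the ergodic theorem, $\sum_Qu_x^q=O(\ell^{d+q})$ when $q\ge2$ and $1/q>1/2-1/d$. By interpolation,
\begin{equation}\label{uq}
\sum_{x\in Q}u_x^q=o(\ell^{d+q})\quad\text{for some }q>2\,.
\end{equation}
We fix a typical $\alpha$ and let $\ell\to\infty$ along this subsequence. We denote by $\om'$ a bounded local form approximating $\om$ in $L^2(\bar\mu)^d$; it need not be closed.

\smallskip
\emph{Step 1: removing the conservation law.} Put
\[
\delta=N_Q-\lfloor\mu[N_Q]\rfloor\,,\qquad w_0=\exp\{-c_0\delta^2/(8d\,\ell^d)\}\,.
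\]
Let $S$ be the set of stations in $R\bb Z^d\cap(Q_{M\ell}\setminus Q_{6\ell})$. Order $S$ at random, and choose $k_0$ uniformly among the integers of $[\vt|S|,\vt|S|+|S|^{1/2}]$. Let $\mc G=\{|S|\ge C_2\ell^d\}$. We take $C_2$ large, and then $M$ so large that $P(\mc G)\to1$. On $\mc G$, define $\Pi\eta$ by filling the first $k_0-\delta(\eta)$ sites of $S$ and emptying the others. Both groups have at least $\ell^d$ sites.

Given $S$ and the configuration outside $S$, the particles in $S$ are uniformly placed, both in $\eta$ and in $\Pi\eta$. In $\eta$ their number is binomial, and takes the value $m$ with probability at least
\[
c|S|^{-1/2}\exp\Big\{-\frac{(m-\vt|S|)^2}{\vt(1-\vt)|S|}\Big\}\,.
\]
In $\Pi\eta$ each value has probability at most $2|S|^{-1/2}$, and lies within $|\delta|+|S|^{1/2}$ of $\vt|S|$. For $C_2$ large it follows that
\begin{equation}\label{dom}
\mu\big[w_0\,E\,\mathbf 1_{\mc G}\,g(\Pi\eta)\big]\le C\mu[g]\,,\qquad g\ge0\,,
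\end{equation}
where $E$ averages the auxiliary randomness.

If $\eta,\eta'$ agree outside $Q$, use the same auxiliary randomness for both. Then $\Pi\eta'$ is a rearrangement of $\Pi\eta$, and $\tilde\om(\eta,\eta')=\mathbf 1_{\mc G}\,\om(\Pi\eta,\Pi\eta')$ is additive along sequences of flips in $Q$. A flip at $x$ exchanges $x$ with a uniformly chosen occupied or empty site of $S$. Thus, by \eqref{dom}, for $x\in Q$ and $b\subset Q$,
\begin{equation}\label{flip}
\big\|E|\tilde\om(\eta,\eta^x)|\big\|_{w_0}\le Cu_x\,,\qquad
\tilde\om(\eta,\eta^b)=\mathbf 1_{\mc G}\,\om_b(\Pi\eta)\,.
\end{equation}

\smallskip
\emph{Step 2: a bounded primitive.} Let $\eta^*$ be the result of the heat-bath dynamics in $Q$, run from $\eta$ for time $\ell$. Put
\[
Z=\tilde\om(\eta^*,\eta)\,,\quad K=\ell^{2d+6}\,,\quad\Psi(\eta)=E\cut_K(Z)\,,\quad w=\max(w_0,K^{-3})\,.
\]
By Lemma \ref{conc}, $\mu(w_0<1/\ell)\le2\ell^{-4d}$. By stationarity and \eqref{flip}, the expected number of updates which contribute more than $\ell^{d+3}$ to $|Z|$ is at most
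\[
C\ell\sum_{x\in Q}\big(\ell^{-4d}+\ell^{-d-5/2}u_x\big)=o(1)\,.
\]
Hence $|Z|\le K/2$ with probability tending to one.

Let $\eta'$ be $\eta^x$ or $\eta^b$, with $x$ or $b$ in $Q_{4\ell}$. By \eqref{coal}, $\eta'^*=\eta^*$ except with probability $o(1/K)$. So, uniformly,
\[
\Psi(\eta')-\Psi(\eta)=E\big[\cut_K(Z+\tilde\om(\eta,\eta'))-\cut_K(Z)\big]+o(1)\,.
\]
The map $v\mapsto\cut_K(Z+v)-\cut_K(Z)$ is $1$-Lipschitz and vanishes at zero. When $|Z|\le K/2$, it fixes $\om'_b(\Pi\eta)=\om_b'(\eta)$. We use \eqref{dom}, \eqref{flip}, the ergodic theorem and $|\Psi|\le K$, and then let $\om'\to\om$. This gives
\begin{equation}\label{Psi}
\|D_x\Psi\|_w\le Cu_x+o(1)\ \ (x\in Q_{4\ell})\,,\qquad
\sum_{b\subset Q_{4\ell}}\|\nabla_b\Psi-\om_b\|_w^2=o(\ell^d)\,.
\end{equation}

\smallskip
\emph{Step 3: localization.} Let $k\in[\ell,2\ell]$ be an integer, $T=T_k$ and $L\ge1$. Put
\[
G=T\Psi-m\,,\qquad Y=\ell^{-d/2}\,T\delta\,,\qquad\chi=\min\big(1,(2-|Y|/L)^+\big)\,,
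\]
where $m$ is a median of $T\Psi$. Our function is
\[
g=\chi\,\cut_{\ell^{d/2+1}}(G)\,.
\]
All estimates below are uniform in $k$.

By \eqref{disc}, $|D_xY|\le\ell^{-d/2}W_x\<d_x\>^{-n}\le1$. By Lemma \ref{conc} and $w\ge K^{-3}$, we have $Tw^{-2}\le C_L$ on $\{|Y|\le2L+1\}$. The function $w$ satisfies the hypothesis of Lemma \ref{grad} uniformly in $\ell$. Indeed, a change in a cube of radius $\rho\le\ell^{1/3}$ alters $\log w$ by a bounded amount, and for larger $\rho$ the ratio is at most $K^3\le\rho^{18d+54}$. Therefore
\begin{equation}\label{Dg}
\|D_xg\|\le\<d_x\>^{-n}\big(C_Lv_x+\ell\,W_x/L\big)\,,\qquad v_x=W_x\sum_y\<x-y\>^{-n}\|D_y\Psi\|_w\,.
\end{equation}
By \eqref{uq}, \eqref{Psi} and the inequalities of Young and H\"older,
\begin{equation}\label{v}
\sum_{x\in Q_{3\ell}}W'_xv_x^2=o(\ell^{d+2})\quad\text{for any given weight }W'\,.
\end{equation}
Outside $Q_{3\ell}$ we have $d_x\ge|x|/3$ and $v_x\le KW_x$. These sites are thus negligible in the sums below.

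Although $g$ is not local, \eqref{poinc} and \eqref{div} apply to it. In fact, for fixed $\ell$, $\sup|D_xg|$ decays faster than any power of $|x|$. Empty the sites of $Q_{i'}\setminus Q_i$ and take the upper limit of $g$ as $i'\to\infty$. By tail triviality, the result is almost surely a function of the sites in $Q_i$. It approximates $g$ faster than any power of $i$.

By \eqref{poinc}, \eqref{Dg} and \eqref{v}, $\Var_\mu(g)\le\ell^{d+2}(CL^{-2}+o(1))$. Since zero is a median of $g$, the same kind of bound holds for $\|g\|^2$. Also $\mu[Y^2]\le C$, by \eqref{poinc} applied to $N_Q$. Hence
\begin{equation}\label{cutoff}
\mu\big(\chi\ne1\text{ or }|G|>\tfrac12\ell^{d/2+1}\big)\le CL^{-2}+o(1)\,.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} If $b\subset Q_{k-r}$, the exchange at $b$ commutes with $T$. So $\nabla_b\chi=0$ and $\nabla_bG=T\nabla_b\Psi$. By the Cauchy--Schwarz inequality,
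\[
\|\chi(\nabla_bG-T\om_b)\|\le C_L\|\nabla_b\Psi-\om_b\|_w\,.
\]
Moreover, $T$ is a contraction, and $T\om_b'=\om_b'$ for all but $O(\ell^{d-1})$ of these bonds. Treating the truncation as in Step 2, we get from \eqref{Psi} and \eqref{cutoff} that
\[
\limsup_\ell\ \ell^{-d}\!\!\sum_{b\subset Q_{k-r}}\!\!\|\nabla_bg-\om_b\|^2\le C\|\om-\om'\|^2_{L^2(\bar\mu)}+C\|\om'\|_\infty^2L^{-2}\,.
\]
For the other bonds $b=\{x,y\}$, use $\|\nabla_bg\|\le C(\|D_xg\|+\|D_yg\|)$. By \eqref{Dg} and \eqref{v}, the average over $k$ of $\sum_{b\not\subset Q_{k-r}}\|\psi_b\|\,\|\nabla_bg\|$ is at most
\[
\frac C\ell\sum_{x\in Q_{3\ell}}\sum_{b\ni x}\|\psi_b\|\big(C_Lv_x+\ell\,W_x/L\big)+o(1)\le\big(CL^{-1}+o(1)\big)\ell^d\,.
\]
Choose $k$ for which the sum is at most its average. Insert $g$ in \eqref{div}, divide by $|Q_k|$ and apply the ergodic theorem. Letting $\ell\to\infty$, then $L\to\infty$, then $\om'\to\om$, we obtain $\sum_j\bar\mu[\psi_j\om_j]=0$.

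\smallskip
\textbf{(b)} By (a), $\om$ is the projection of $\sum p_j\mf e^j$ on the $\dl\cdot,\cdot\dr$-orthogonal complement of the exact forms. The Gram matrix of the projections of the $\mf e^j$ commutes with the lattice symmetries. It is therefore $\sigma(h)$ times the identity.

\smallskip
\textbf{(c)} For $y\ne0$, $\bar\mu[(\eta_0-\eta_y)^2]$ is comparable to $\vt(1-\vt)$, uniformly in $h$. The upper bound follows by taking $g=0$. For $\om=\mf e^1+\nabla\Gamma_g$, we have $\om_{0,ne_1}=n(\eta_0-\eta_{ne_1})+O(1)$. Lemma \ref{move} and $n\to\infty$ give the lower bound. \qed

\section{Regular chemical potentials}\label{4}

Except in case (iii), the interaction is attractive. The Gibbs measures then satisfy the FKG lattice condition, and the heat-bath coupling preserves order. For finite $A$, let $\mu_A^\pm$ be the Gibbs measures with full and empty boundary conditions, and put
\[
\delta_A(x)=\mu_A^+[\eta_x]-\mu_A^-[\eta_x]\,.
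\]
This quantity decreases as $A$ grows. Let $\p A$ be the set of sites outside $A$ within distance $r$ of it. A monotone coupling and the Markov property give
\begin{equation}\label{markov}
\delta_A(x)\le\delta_{A'}(x)\sum_{y\in\p A'}\delta_A(y)\,,\qquad x\in A'\,,\quad A'\cup\p A'\subset A\,.
\end{equation}
Define
\[
I_x(L)=\min\Big\{1,\ \min_{Q_L(x)\subset A\subset Q_{2L}(x)}\ \sum_{y\in\p A}\delta_{Q_{3L}(x)}(y)\Big\}\,.
\]

\begin{lemma}\label{plane}
If $d=2$ and $\mf p$ is twice differentiable at $h$, then $\EE I_0(L)\to0$.
\end{lemma}

\begin{proof}
The mean densities of the maximal and minimal Gibbs measures $\mu^\pm_{h'}$ are subgradients of $\mf p$. So $\mu^+_h=\mu^-_h=\mu$, and $\EE(\mu^+_{h+\eps}-\mu)[\eta_0]\le C\eps$ for all $\eps>0$. For a cube $Q$, the measure $\mu$ tilted by $e^{\eps N_Q}$ is dominated by $\mu^+_{h+\eps}$. Hence
\begin{equation}\label{sub}
\EE\log\mu\big[e^{\eps(N_Q-\mu[N_Q])}\big]\le C\eps^2|Q|\,.
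\end{equation}
Letting $\eps\to0$, we see that the sum $\Sigma$ of the nonnegative numbers $\EE\operatorname{Cov}_\mu(\eta_0,\eta_x)$ is finite. The covariances conditioned on the exterior of $Q$ are also nonnegative. Far from $\p Q$ they converge to the unconditioned ones, by uniqueness. Thus both the mean variance and the mean conditional variance of $N_Q$ are $(\Sigma+o(1))|Q|$. Consequently, for $Q=Q_{2L}$,
\begin{equation}\label{X}
X=L^{-1}\big(\mu[N_Q\,|\,\eta_x,\,x\notin Q]-\mu[N_Q]\big)\quad\text{satisfies}\quad\EE\mu[X^2]\to0\,.
\end{equation}

Let $\mu'=\mu^+_{Q_{3L}}$. For $k\le3L$, put $V(k)=(\mu'-\mu)[N_{Q_k}]$. Let $\phi_k$ be the logarithm of the density of $\mu'$ with respect to $\mu$ on $Q_k$, and $S(k)=\mu'[\phi_k]$ the relative entropy. The function $\phi_k$ depends only on $Q_k\setminus Q_{k-r}$, and a flip changes it by at most $2B$. Since $\mu[\phi_k]\le0$ and $\mu'$ dominates $\mu$,
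\begin{equation}\label{S}
S(k)\le(\mu'-\mu)[\phi_k]\le2B\big(V(k)-V(k-r)\big)\,.
\end{equation}
Put $v_k=\EE V(k)$. The entropy inequality and \eqref{sub} give
\[
v_k^2\le CL^2\,\EE S(k)\le CL^2(v_k-v_{k-r})\,.
\]
Thus $1/v_{k-r}\ge1/v_k+cL^{-2}$, and summing we get $v_k\le CL$ for $k\le5L/2$. As $S$ is nondecreasing, \eqref{S} now shows that $\EE S(2L+r)\le C$.

By the Gibbs property and the entropy inequality, for $\lambda>0$,
\[
0\le V(2L)/L=\mu'[X]\le\lambda^{-1}\big(S(2L+r)+\log\mu[e^{\lambda X}]\big)\,.
\]
Moreover, $\mu[e^{\lambda X}]\le1+\lambda\,\mu[X^2]^{1/2}\mu[e^{2\lambda X}]^{1/2}$. The last factor is tight, by \eqref{sub} and Jensen's inequality. By \eqref{X}, the right side tends to one in probability. As $\lambda$ is arbitrary, $V(2L)/L\to0$ in probability.

The same argument applies to $\mu^-_{Q_{3L}}$. Averaging over the cubes $A=Q_k$, $L\le k\le2L-r$, gives the lemma.
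\end{proof}

\begin{lemma}\label{static}
If $(J_A)$ has a finite range of dependence and $\EE I_0(L)\to0$, then $\EE\delta_{Q_L}(0)\le C\exp(-L^{1/7})$.
\end{lemma}

\begin{proof}
For $i=1,2,3$, let $X_i$ be the sum of $I_x(L)$ over the $x\in L\bb Z^d$ with $|x|=(100+20i)L$. For large $L$ these variables are independent. Let $A_i$ be the union of $Q_{(100+20i)L}$ with the minimizing sets of those $x$. Its boundary is contained in the union of their boundaries.

If $i<i'$ and $X_i,X_{i'}<1$, apply \eqref{markov} with $A'=A_{i'}$ to the sites of $\p A_i$. This gives $I_0(100L)\le X_iX_{i'}$. If there is no such pair, two of the $X_i$ are at least one. In both cases,
\[
I_0(100L)\le X_1X_2+X_1X_3+X_2X_3\,.
\]
So $\EE I_0(100L)\le C(\EE I_0(L))^2$, and $\EE I_0(100^kL_0)\le\exp(-2^k)$ for some $L_0$. Finally, $\delta_{Q_{3L}}(0)\le I_0(L)$ by \eqref{markov}.
\end{proof}

\begin{lemma}\label{ferro}
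In case (ii), for $h\ne0$, we have $\delta_{Q_L}(0)\le Ce^{-cL}$ uniformly in the couplings.
\end{lemma}

For constant couplings this is a theorem of Ott \cite{o}.

\begin{proof}
By symmetry let $h>0$. Fix $\eps\in(0,1)$ with $2B\eps\le h/2$. Put $A_k=Q_{2L-kr}$, $\Sigma_k=A_k\setminus A_{k+1}$ and $n=\lfloor L/r\rfloor$. Start from $\nu_0=\mu^-_{A_0}$ and $\nu_0'=\mu^+_{A_0}$. Let $\nu_{k+1}$ and $\nu'_{k+1}$ be the normalized marginals on $A_{k+1}$ of
\[
\nu_k^{1-\eps}(\nu_k')^{\eps}\,e^{-2B\eps N_{\Sigma_k}}\qquad\text{and}\qquad\nu_k'\,e^{-2B\eps N_{\Sigma_k}}\,.
\]
The FKG lattice condition is preserved by geometric means and by marginals \cite{kr}. By induction, $\nu_k$ and $\nu_k'$ are Gibbs in $A_{k+1}$, and their conditional odds at sites of $\Sigma_k$ lie in $[e^{h-B},e^{h+B}]$. So $\phi_k=\log(\nu_k/\nu_k')$ depends only on $\Sigma_k$, and $\phi_k+2BN_{\Sigma_k}$ is nondecreasing. The FKG inequality gives $\nu_{k+1}[\eta_0]\le\nu_k[\eta_0]$. Also, the oscillation of $\phi_{k+1}$ is at most $1-\eps$ times that of $\phi_k$. Hence
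\[
\nu_0[\eta_0]\ge\nu_n'[\eta_0]-CL^d(1-\eps)^n\,.
\]

We compare $\nu_n'$ with $\nu_0'$ by the method of \cite{lp}. Both come from ferromagnets with chemical potentials at least $h/2$, and the two coincide in $Q_L$. Multiply the activities of all holes by $z\in\bb C$, $|z|<e^{h/2}$. By the Lee--Yang theorem, a ferromagnetic partition function does not vanish when all activities lie in the open unit disc. Varying the activity at the origin, we see that the ratio of the partition functions with $\eta_0=0$ and $\eta_0=1$ is analytic in $z$ and bounded by one. Its Taylor coefficient of order $m$ involves only sites within distance $mr$ of the origin. By the Schwarz lemma, the two ratios differ at $z=1$ by at most $Ce^{-hL/2r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
In case (iii), the result of an update depends on the neighbors with probability at most $B/2$. The backward exploration of a site is then a subcritical branching process, and $\beta_0(t)\le e^{-ct}$.

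Consider case (i). The convex function $\mf p$ is twice differentiable almost everywhere, so we may assume the conclusion of Lemma \ref{static}. We use an inequality of Martinelli and Olivieri \cite{mo}: for $Q=Q_\rho(x)$,
\begin{equation}\label{MO}
\beta_x(2s)\le2\beta_x(s)\sum_{y\in Q}\beta_y(s)+2\delta_Q(x)\,.
\end{equation}
To see it, couple the process started from the full configuration with a stationary one. If they differ in $Q$ at time $s$, bound the later discrepancy by $\beta_x(s)$. Otherwise, sandwich both between the dynamics in $Q$ with full and empty boundaries. The means of the latter differ by at most $\delta_Q(x)$, since the stationary law lies between $\mu_Q^-$ and $\mu_Q^+$. The same holds for the empty initial state.

Let $t$ be large, $L=\lfloor(\log t)^{1/(2d^2)}\rfloor$, $\eps=\exp(-L^{1/8})$ and $\rho=(\log t)^{20}$. Tile $\bb Z^d$ by blocks of side $L$. Call a block bad if it has a site $y$ with $\delta_{Q_L(y)}(y)>\eps$. Bad blocks have a bounded range of dependence, in block units, and probability $o(1)$. So, except with probability smaller than any power of $1/t$, the following holds in $Q_{\rho^2}$: no cluster of touching bad blocks has more than $\log t$ blocks, and $\delta_{Q_\rho(y)}(y)\le e^{-\log^2t}$ for all $y$.

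For $x\in Q_{\rho^2/2}$, let $A'$ be the union of the block of $x$ with the bad clusters that touch it, and $A=A'+Q_{2L}$. Then $|A|\le CL^d\log t$, and $\delta_A(x)\le|A|\eps$ by \eqref{markov}.

The dynamics in $A$ has relaxation time at most $\exp(C|A|^{d/(d+1)})=t^{o(1)}$, for any boundary condition. This is the canonical path bound, compare \cite{cmm}. Indeed, list the sites of $A$ cell by cell in a suitably shifted grid of mesh $|A|^{1/(d+1)}$. At most $C|A|^{d/(d+1)}$ interactions then join an initial segment of the list to the remainder.

By monotonicity, $\beta_x(\sqrt t)\le\sqrt\eps=o(\rho^{-d})$. Iterating \eqref{MO} $\lfloor\frac12\log_2t\rfloor$ times gives $\beta_0(t)\le Ce^{-\log^2t}$. Thus $h$ is regular.

In case (ii), Lemma \ref{ferro} shows that there are no bad blocks. The same argument applies, with no use of independence.
\end{proof}

\section{Scaling Limit}\label{5}

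Fix $T>0$. Fix $\alpha$ such that $N^{-d}\sum_xG(x/N)g(\tau_x\alpha)\to\EE g\int G$ for all continuous $G$ and $g$; almost every $\alpha$ has this property. Let $\mc X$ be the compact space of measurable $\rho:\bb T^d\to[0,1]$, with the weak topology. Put $\rho^N(u)=\eta_{\lfloor Nu\rfloor}$, and let $\bb Q^N$ be the law of $(\rho_t^N)$ in $D([0,T],\mc X)$. Let $\mf D$ be the set of functions $G_1\mathbf 1_\Lambda+G_2\mathbf 1_{\Lambda^\complement}$ with $G_1,G_2\in C^\infty(\bb T^d)$. It is dense in $H^1(U)$.

Theorem \ref{main} follows from the next three propositions. In the first two, the initial laws are arbitrary.

\begin{proposition}\label{tight}
The sequence $\bb Q^N$ is tight. Under any limit point, $t\mapsto\<\rho_t,G\>$ is continuous and of bounded variation for each $G\in\mf D$.
\end{proposition}

\begin{proposition}\label{limit}
Any limit point $\bb Q$ is concentrated on weak solutions of \eqref{edp} with initial condition $\rho_0$.
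\end{proposition}

\begin{proposition}\label{unique}
Equation \eqref{edp} has at most one weak solution.
\end{proposition}

\subsection{Tightness}

Let $G\in\mf D$ and $X=N^{-d}\sum_xG(x/N)\eta_x$, which equals $\<\rho^N,G\>+O(1/N)$. Put $V_\lambda=e^{-\lambda N^dX}N^2L_Ne^{\lambda N^dX}$. There are $O(N^{d-1})$ slow bonds, so
\[
\tfrac12(V_\lambda+V_{-\lambda})=N^2\sum_bc_b^N\big(\cosh(\lambda N^d\nabla_bX)-1\big)\le N^dC(\lambda)\,,\qquad C(0)=0\,.
\]
Let $\lambda(t)$ be a step function. Under $\bb P^\alpha_\nu$, both variables $\exp\{N^d\int\lambda\,dX-\int V_{\pm\lambda(t)}dt\}$ have mean one. One is an exponential martingale, and the other is one for the reversed process. By the Cauchy--Schwarz inequality and $\mu_N\le e^{C_0N^d}\nu$,
\[
\bb E\exp\Big\{N^d\int_0^T\lambda\,dX\Big\}\le\exp\Big\{N^d\Big(C_0+\int_0^TC(\lambda(t))\,dt\Big)\Big\}\,.
\]
Take for $\lambda$ a large positive or negative multiple of $\mathbf 1_{(s,t]}$. For each $\eps$ we find $\delta$ such that $\bb P(|X_t-X_s|>\eps)\le2e^{-N^d}$ when $|t-s|\le\delta$. Apply this to all such pairs in a grid of mesh $N^{-2d-5}$. With probability tending to one, no interval of the grid contains two jumps. This gives tightness and continuity.

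Taking $\lambda=\pm1$ on the intervals of a fixed partition, we see that the limit paths have variation at most $C_0+TC(1)$. This proves Proposition \ref{tight}.

\subsection{Characterization of limit points}

Assume that $\bb Q^N\to\bb Q$, and let $\bb Q_t$ be the law of $\rho_t$. We pass to further subsequences when needed. Let $f=f_t$ be the density of the law of $\eta_t$ with respect to $\nu$. From now on $\|\cdot\|$ is the norm of $L^2(\nu)$. The free energy
\[
\mc F_N(t)=N^{-d}\,\bb E\big[\log(f_t\nu)(\eta_t)+H_N(\eta_t)\big]
\]
is bounded, and it decreases at the rate
\[
\mc I_N(t)=\tfrac12N^{2-d}\sum_b\nu\big[c_b^N\,\nabla_bf\,\nabla_b\log f\big]\,.
\]
In particular,
\begin{equation}\label{dir}
N^{2-d}\int_0^T\sum_{b\text{ not slow}}\|\nabla_b\sqrt f\|^2dt\le C\,.
\end{equation}

Write $z=(t,\rho,u)$ and $\lambda(dz)=dt\,\bb Q_t(d\rho)\,du$. A \emph{test function} is a continuous function $\phi(z,\alpha,\eta)$, local in $(\alpha,\eta)$ and supported in a compact subset of $(0,T)\times U$ in the variables $(t,u)$. It is \emph{smooth} if it is a smooth function of $t$, $u$ and finitely many $\<\rho,G\>$, with $G\in C^\infty(\bb T^d)$. Put $\phi_x=\phi(t,\rho^N,x/N,\tau_x\alpha,\tau_x\eta)$ and
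\[
M^N(\phi)=N^{-d}\sum_x\int_0^T\!\nu[f\phi_x]\,dt\,,\qquad
\mc W^N_j(\phi)=N^{1-d}\sum_x\int_0^T\!\nu[\phi_x\nabla_{x,x+e_j}f]\,dt\,.
\]
By \eqref{dir} and the Cauchy--Schwarz inequality,
\begin{equation}\label{W}
\mc W_j^N(\phi)^2\le CN^{-d}\sum_x\int_0^T\nu\big[\phi_x^2\,\big(f(\eta)+f(\eta^{x,x+e_j})\big)\big]dt\,.
\end{equation}

We may assume that $M^N\to M=\lambda(dz)\,m_z(d\alpha,d\eta)$. For almost every $z$, the measure $m_z$ is translation invariant, its first marginal is $\PP$, and $m_z[\eta_0]=\rho(u)$. It is canonical, because $\mc W_j^N/N\to0$. By \eqref{W}, we may also assume that $\mc W_j^N\to\om_jM$, with $\om_j\in L^2(M)$.

Let $\pi$ be the composition of the exchanges at $b_1,\dots,b_n$, and $\pi_x$ its translate. Then
\begin{equation}\label{path}
N^{1-d}\sum_x\int_0^T\nu\big[\phi_x\,(f\circ\pi_x-f)\big]dt\longrightarrow\int\phi\sum_k\om_{b_k}(\eta^{(k-1)})\,dM\,.
\end{equation}
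To check this, telescope and change variables from $\eta$ to $\eta^{(k-1)}$ in the $k$-th term. The Jacobian is the same local function for $\nu$ and $m_z$, and $\rho^N$ changes by $o(1)$. Taking $\phi$ supported on $\{\pi\eta=\eta\}$, we conclude that $\om(z,\cdot)$ is closed under $m_z$.

\begin{lemma}\label{local}
For almost every $z$, the measure $m_z$ given $\alpha$ is Gibbs with chemical potential $h(z)=h(\rho(u))$.
\end{lemma}

\begin{proof}
Put $a_x=\eta_xe^{E_x}$ and $\bar a_x=1-\eta_x$. An ergodic component $m$ of $m_z$ is canonical and has first marginal $\PP$. So $m[g\,a_0\bar a_y]=m[g\,\bar a_0a_y]$, for $g$ local and independent of $\eta_0$ and for $y$ far away. Averaging over $y$ shows that $m$ is Gibbs with $e^h=m[a_0]/m[\bar a_0]$.

Denote averages over $Q_k(x)$ by a superscript $k$, and put $\vt_x^k=a_x^k/(a_x^k+\bar a_x^k)$. By the previous paragraph, $\vt_0^k-\Theta(\eta_0^k)\to0$ almost everywhere under $M$, as $k\to\infty$.

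On the torus, define $a_x$ with $H_N$. For $|x-y|>r$ we have $\nu[a_x\bar a_yF]=\nu[\bar a_xa_yF(\eta^{xy})]$. Hence, for any $\Phi$,
\begin{equation}\label{repl}
\big|\nu[f\Phi\,(a_x\bar a_y-\bar a_xa_y)]\big|\le C\|\Phi\|_\infty\|\nabla_{xy}\sqrt f\|+C\|\nabla_{xy}\Phi\|_\infty\,.
\end{equation}
Average this over pairs in $Q_k(x)\times Q_k(y)$, with
\[
\Phi=\frac{\vt_x^k-\vt_y^k}{(a_x^k+\bar a_x^k)(a_y^k+\bar a_y^k)}\,.
\]
The left side becomes $\nu[f(\vt_x^k-\vt_y^k)^2]$. Now average over $t$, over $y\in Q_{\eps N}(x)$, and over $x$ at distance larger than $C\eps N$ from the membrane. By Lemma \ref{move} and \eqref{dir}, the result is at most $C(\eps+k^{-d})+o(1)$.

The level sets of $\Theta$ are intervals. By compactness, for each $\delta>0$ there is $C_\delta$ such that $|\Theta(EX)-c|\le\delta+C_\delta E|\Theta(X)-c|$, for all $c$ and all random variables $X$ in $[0,1]$. Apply this to $c=\vt_x^k$ and $X=\eta_y^k$, with $y$ uniform in $Q_{\eps N}(x)$. We get
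\begin{equation}\label{two}
\lim_{\eps\to0}\limsup_{k\to\infty}\limsup_{N\to\infty}\ N^{-d}\sum_x\int_0^T\nu\big[f\,|\vt_x^k-\Theta(\eta_x^{\eps N})|\big]dt=0\,.
\end{equation}
Thus almost every ergodic component of $m_z$ has $\vt=\Theta(\rho(u))$.
\end{proof}

Write $\vt(z)=\Theta(\rho(u))$, and let $\mc R$ be the set of $z$ for which $h(z)$ is finite and regular. Define
\[
\mathsf j_i(z)=\tfrac12m_z\big[c_{\{0,e_i\}}\om_i(\eta_0-\eta_{e_i})\big]\,,\qquad
\mathsf d(z)=\tfrac12\sum_im_z\big[c_{\{0,e_i\}}\om_i^2\big]\,.
\]
Note that $|\mathsf j|^2\le C\mathsf d$ and $\mathsf d\in L^1(\lambda)$.

\begin{lemma}\label{fick}
The gradient of $\vt$ in $u\in U$ belongs to $L^2(\lambda)$. Almost everywhere on $\mc R$, $\mathsf j=\sigma(h)\nabla h$ and $\mathsf d=\mathsf j\cdot\nabla h$, where $\nabla h=\nabla\vt/(\vt(1-\vt))$.
\end{lemma}

\begin{proof}
Let $g(\alpha,\eta)$ be the expected value of $\eta$ at the first station among $0,Re_j,2Re_j,\dots$ Then
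\[
m_z[g]=\vt(z)\,,\qquad\tau_{Re_j}g-g=\sum_{k\ge1}q_k^j\,(\eta_{kRe_j}-\eta_0)\,.
\]
On the torus we stop these series at $k=\log^2N$, with negligible error. The measure $q_k^j\nu$ is invariant under the exchange of $0$ and $kRe_j$. Hence
\[
\nu[Fq_k^j(\eta_{kRe_j}-\eta_0)]=\nu[q_k^j\eta_0\nabla_{0,kRe_j}F]\,.
\]
Translate this identity by $x$ and take $F=f\phi_x$, with $\phi$ smooth. The exchange changes $\phi_x$ by $O(kN^{-d-1})$. Sum over $x$ and $k$, multiply by $N^{1-d}$ and integrate in time. By Lemma \ref{move} and \eqref{dir}, the $k$-th term is $O(ke^{-ck})$. Summation by parts on the left and \eqref{path} on the right give, in the sense of distributions,
\[
R\,\p_j\vt=\sum_{k\ge1}m_z\big[q_k^j\eta_0\om_{0,kRe_j}\big]\,.
\]
The right side is at most $C\sqrt{\mathsf d}$ in absolute value. By \eqref{station}, the tilt of $\om(z,\cdot)$ is $\nabla h$ on $\mc R$.

Next, let $g$ be continuous and local, and $F=N^{-d-1}\sum_x\phi_x\tau_xg$. Since $\p_tF=O(1/N)$, Dynkin's formula and reversibility give
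\[
N^2\int_0^T\sum_b\nu[c_b^N\nabla_bf\,\nabla_bF]\,dt\to0\,.
\]
For $b=\{x,x+e_j\}$ we have $N^{d+1}\nabla_bF=\phi_x\tau_x(\nabla\Gamma_g)_j+O(1/N)$. The error is negligible, by \eqref{dir} and the size of the slow rates. So $\om(z,\cdot)$ is orthogonal to the exact forms, and Theorem \ref{forms}(b) applies.
\end{proof}

\begin{lemma}\label{memb}
Let $\phi(t,\rho,u)$ be continuous, and let $F(\cdot,\cdot)$ be affine in each variable. Then
\begin{multline*}
N^{2-d}\sum_{b\text{ slow}}\xi_b^N\int_0^T\nu\big[f\phi_{b^-}F(\eta_{b^-},\eta_{b^+})\big]dt\\
\longrightarrow\int_0^T\bb Q_t\Big[\int_{\p\Lambda}\phi\,F(\vt^-,\vt^+)\,dS\Big]dt\,.
\end{multline*}
\end{lemma}

\begin{proof}
There are asymptotically $N^{d-1}|\vec\zeta\cdot e_j|$ slow bonds of direction $e_j$ per unit area. As $\sum_j(\vec\zeta\cdot e_j)^2=1$, the measures $N^{2-d}\sum_{b\text{ slow}}\xi_b^N\delta_{b^-/N}$ converge to $dS$.

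By a partition of unity, assume that $\vec\zeta\cdot e\ge c>0$ on the support of $\phi$, for some $e=\pm e_i$. For small $\eps$ and $\eps N\le m\le2\eps N$, the segment from $b^\pm$ to $y^\pm=b^\pm\pm me$ has no slow bond. For each $m$, a bond lies on a bounded number of these segments. At $x=b^\pm$ we have $a_x=\eta_x$, so
\[
a_x\bar a_y^k-\bar a_xa_y^k=(a_y^k+\bar a_y^k)(\eta_x-\vt_y^k)\,.
\]
By \eqref{repl}, Lemma \ref{move} and \eqref{dir}, we can replace $\eta_{b^-}$ and then $\eta_{b^+}$ by $\vt^k_{y^\pm}$. The total error is at most $C(\sqrt\eps+k^{-d})+o(1)$.

Average over $m$. The sites $y^\pm$ now have a distribution with density $O(1/\eps)$, so \eqref{two} applies. Letting $N\to\infty$ and $k\to\infty$, we obtain the right side of the lemma with $F(\vt^-,\vt^+)$ replaced by
\[
\eps^{-1}\int_\eps^{2\eps}F\big(\vt(u-se),\vt(u+se)\big)ds\,.
\]
Let $\eps\to0$ and use the trace theorem.
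\end{proof}

Let $\Phi(\rho)$ be a $C^1$ function of finitely many $\<\rho,G_i\>$, $G_i\in\mf D$, and let $\Phi'(\rho)\in\mf D$ be its derivative. Then
\begin{equation}\label{liou}
\bb Q_s[\Phi]-\bb Q_t[\Phi]=\int_s^t\bb Q_v\Big[\int_U\mathsf j\cdot\nabla\Phi'\,du+\int_{\p\Lambda}[\vt][\Phi']\,dS\Big]dv\,.
\end{equation}
Indeed, apply Dynkin's formula to $\Phi$ evaluated at the Riemann sums. If $b=\{x,x+e_j\}$ is not slow, write $\nu[fc_b^N\nabla_b\Phi]=-\frac12\nu[c_b^N\nabla_bf\nabla_b\Phi]$, where
\[
N^{d+1}\nabla_b\Phi=\p_j\Phi'(x/N)(\eta_x-\eta_{x+e_j})+o(1)\,.
\]
By \eqref{dir}, those within distance $\eps N$ of the membrane contribute $O(\sqrt\eps)$. For the others we use the convergence of $\mc W^N_j$. If $b$ is slow, then $N^d\nabla_b\Phi=[\Phi'](\eta_{b^-}-\eta_{b^+})+o(1)$, and we use Lemma \ref{memb}.

It remains to identify $\mathsf j$ outside $\mc R$. Put $\mc F(\rho)=\int\mf f(\rho(u))\,du$.

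\begin{lemma}\label{free}
Along a subsequence, $\mc F_N(t)\to\bb Q_t[\mc F]$ for almost every $t$.
\end{lemma}

\begin{proof}
The functions $\mc F_N$ are monotone, so we may assume that they converge pointwise. For continuous $G$,
\[
N^{-d}\log\sum_\eta e^{N^d\<\rho^N,G\>-H_N}\to\int\mf p(G)\,du\,.
\]
By the entropy inequality, $\lim\mc F_N(t)\ge\bb Q_t[\max_i\{\<\rho,G_i\>-\int\mf p(G_i)\}]$ for any finite family $G_i$. Hence $\lim\mc F_N(t)\ge\bb Q_t[\mc F]$. It suffices to prove the opposite inequality after integration in time.

Tile the torus, away from the membrane, by translates $Q$ of $Q_k$. The Shannon entropy of $\eta_t$ is at least the sum over $Q$ of the entropies of the configuration in $Q$, given the exterior and $N_Q$. Let $Z_Q(\eta)$ be the canonical partition function with these data. By the logarithmic Sobolev inequality on a finite set, the mean relative entropy of the conditional law with respect to the canonical one is at most $C_k\sum_{b\subset Q}\|\nabla_b\sqrt f\|^2$. Averaging over tilings and using \eqref{dir},
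\[
\lim_N\int_0^T\mc F_N\,dt\le-\frac1{|Q_k|}\int m_z[\log Z_{Q_k}]\,\lambda(dz)+\frac Ck\,.
\]
For finite $h=h(z)$, let $\Xi_Q$ be the grand canonical partition function. Then $e^{hN_Q}Z_Q/\Xi_Q$ is the conditional probability under $m_z$ of the observed value of $N_Q$. The mean of its logarithm is $O(\log k)$. So $-|Q_k|^{-1}m_z[\log Z_{Q_k}]\to h\rho(u)-\mf p(h)=\mf f(\rho(u))$. For $h=\pm\infty$ the limit is the energy density of the full or empty configuration, which is again $\mf f(\rho(u))$.
\end{proof}

\begin{lemma}\label{balance}
Almost everywhere, $\mathsf j=\nabla\mc A(\vt)$.
\end{lemma}

\begin{proof}
Let
\[
\Upsilon(a,a')=(a-a')\log\frac a{a'}=\sup_{\phi\in\bb R}\big\{a(1+\phi-e^{-\phi})+a'(1-\phi-e^\phi)\big\}\,.
\]
Put $\mathsf b=\Upsilon\big(\vt^+(1-\vt^-),\vt^-(1-\vt^+)\big)$, which equals $[\vt][h]$. We claim that
\begin{equation}\label{lower}
\liminf_N\int_s^t\mc I_N\,dv\ge\int_s^t\bb Q_v\Big[\int_U\mathsf d\,du+\int_{\p\Lambda}\mathsf b\,dS\Big]dv\,.
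\end{equation}
For bonds which are not slow, use
\[
N^2\nabla_bf\,\nabla_b\log f\ge2N\phi_x\nabla_bf-\tfrac12\phi_x^2\big(f(\eta)+f(\eta^b)\big)\,.
\]
In direction $j$ this yields the lower bound $\int c_{\{0,e_j\}}(\phi\om_j-\frac12\phi^2)\,dM$, which we optimize over $\phi$. For a slow bond, $\frac12\nu[\nabla_bf\nabla_b\log f]$ is the sum of $\Upsilon((f\nu)(\eta),(f\nu)(\eta^b))$ over the $\eta$ with $\eta_{b^+}=1$, $\eta_{b^-}=0$. Insert a continuous $\phi(t,\rho,u)$ in the supremum, apply Lemma \ref{memb} and optimize. This proves \eqref{lower}.

Next we prove a chain rule. For $K,\eps>0$, let
\[
\Phi_\eps(\rho)=\sup_{G\in H^1(U),\,|G|\le K}\Big\{\<\rho,G\>-\int\mf p(G)\,du-\frac\eps2\|G\|_{H^1(U)}^2\Big\}\,.
\]
This is the conjugate of a strongly convex function. So it has a Lipschitz derivative on the dual of $H^1(U)$, given by the maximizer $G_\eps(\rho)$. Composing with finite rank projections whose ranges lie in $\mf D$, we see that \eqref{liou} holds for $\Phi_\eps$.

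Suppose that $\Theta(\rho)\in H^1(U)$. Then $h_K=\cut_K(h(\rho))\in H^1(U)$ is the unique maximizer for $\eps=0$. Comparing the two problems gives $\|G_\eps\|_{H^1}\le\|h_K\|_{H^1}$, and so $G_\eps\to h_K$ weakly in $H^1(U)$. Therefore
\[
\bb Q_s[\Phi_0]-\bb Q_t[\Phi_0]=\int_s^t\bb Q_v\Big[\int_U\mathsf j\cdot\nabla h_K\,du+\int_{\p\Lambda}[\vt][h_K]\,dS\Big]dv\,.
\]
The gradient of a Sobolev function vanishes almost everywhere on the preimage of a null set. Hence $\nabla\vt$ and $\nabla h_K$ vanish outside $\mc R$. By Lemma \ref{fick}, $\mathsf j\cdot\nabla h_K\le\mathsf d\,\mathbf 1_{\mc R}$. Also $[\vt][h_K]\le\mathsf b$, and $\Phi_0\uparrow\mc F$ as $K\to\infty$. Thus
\[
\bb Q_s[\mc F]-\bb Q_t[\mc F]\le\int_s^t\bb Q_v\Big[\int_U\mathsf d\,\mathbf 1_{\mc R}\,du+\int_{\p\Lambda}\mathsf b\,dS\Big]dv\,.
\]
By Lemma \ref{free}, for almost all $s<t$ the left side equals the left side of \eqref{lower}, which is finite. So $\mathsf d=0$ outside $\mc R$, and there $\mathsf j=0=\nabla\mc A(\vt)$. On $\mc R$ the claim is Lemma \ref{fick}.
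\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
For $G\in\mf D$, let $\mc M_t$ be the left side of \eqref{weak}, with $\rho_0$ in place of $\gamma$. By \eqref{liou} and Lemma \ref{balance}, $\bb Q[\mc M_t]=0$.

Let $\Xi>0$ be a continuous function of the profiles at finitely many times in $[0,s]$. Weight the process by $\Xi$ and observe it from time $s$. This gives the same Markov process with another initial law. Since the initial laws were arbitrary, $\bb Q[\Xi\,(\mc M_t-\mc M_s)]=0$.

So $\mc M$ is a martingale. By Proposition \ref{tight} it is continuous and of bounded variation, hence zero. Taking $G$ in a countable dense set finishes the proof.
\end{proof}

\subsection{Uniqueness of weak solutions}

We use the duality method. Let $\rho,\tilde\rho$ be weak solutions with the same initial condition. Put
\[
z=\rho-\tilde\rho\,,\qquad v=\vt-\tilde\vt\,,\qquad y=\mc A(\vt)-\mc A(\tilde\vt)\,.
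\]
Then $y=az$ for a measurable $a\ge0$. The functions $v$ and $y$ have the same sign, and $|v|\le K|y|$ for a constant $K$. Let $\p U$ consist of the two sides of $\p\Lambda$, and put $q^\pm=Ky^\pm-v^\pm+v^\mp$. Then $z$ is a weak solution of $\p_tz=\Delta y$ with $\p_ny+Ky=q$ on $\p U$, where $n$ is the exterior normal of $U$. Since $|q^\pm|\le K|y^\pm|-|v^\pm|+|v^\mp|$,
\begin{equation}\label{q}
\int_{\p U}|q|\,dS\le K\int_{\p U}|y|\,dS\,.
\end{equation}

Fix $t$. Truncating $a$ between $1/m$ and $m$ and mollifying, we find smooth $a_m>0$ with $\int_0^t\!\int_U(y-a_mz)^2/a_m\to0$. Let $G\in C_c^\infty(U)$ and $\psi\in C_c^\infty((0,t)\times\p U)$ be bounded by one in absolute value. Let $\phi$ be the smooth solution of
\[
\p_s\phi+a_m\Delta\phi=0\ \text{ in }U\,,\qquad\p_n\phi+K\phi=K\psi\ \text{ on }\p U\,,\qquad\phi_t=G\,.
\]
By the maximum principle, $|\phi|\le1$. Multiplying the equation by $\Delta\phi$ and integrating by parts,
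\[
\int_0^t\!\int_Ua_m(\Delta\phi)^2\le\frac12\int_U\nabla G\cdot\nabla G+K\int_0^t\!\int_{\p U}|\p_s\psi|\,.
\]
The right side does not depend on $m$. The identity \eqref{weak} extends to smooth time dependent test functions, and with $\phi$ it gives
\[
\<z_t,G\>+K\int_0^t\!\int_{\p U}y\psi=\int_0^t\!\int_U(y-a_mz)\Delta\phi+\int_0^t\!\int_{\p U}q\phi\,.
\]
Let $m\to\infty$ and take the supremum over $G$ and $\psi$. We obtain
\[
\int_U|z_t|+K\int_0^t\!\int_{\p U}|y|\le\int_0^t\!\int_{\p U}|q|\,.
\]
By \eqref{q}, $z_t=0$. This proves Proposition \ref{unique}, and with it Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{ahp} M. Aizenman, M. Harel, R. Peled: {\em Exponential decay of correlations in the 2D random field Ising model}, J. Stat. Phys. {\bf 180}, 304--331 (2020).

\bibitem{bs} K. Bannai, M. Sasada: {\em Varadhan's decomposition of shift-invariant closed $L^2$-forms for large scale interacting systems on the Euclidean lattice}, arXiv:2111.08934.

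\bibitem{ccm} N. Cancrini, F. Cesi, F. Martinelli: {\em The spectral gap for the Kawasaki dynamics at low temperature}, J. Stat. Phys. {\bf 95}, 215--271 (1999).

\bibitem{cmm} F. Cesi, C. Maes, F. Martinelli: {\em Relaxation of disordered magnets in the Griffiths' regime}, Comm. Math. Phys. {\bf 188}, 135--173 (1997).

\bibitem{dg} P. G. de Gennes: {\em Liquid-liquid demixing inside a rigid network. Qualitative features}, J. Phys. Chem. {\bf 88}, 6469--6472 (1984).

\bibitem{dx} J. Ding, J. Xia: {\em Exponential decay of correlations in the two-dimensional random field Ising model}, Invent. Math. {\bf 224}, 999--1045 (2021).

\bibitem{f} A. Faggionato: {\em Random walks and exclusion processes among random conductances on random infinite clusters: homogenization and hydrodynamic limit}, Electron. J. Probab. {\bf 13} (2008).

\bibitem{fm} A. Faggionato, F. Martinelli: {\em Hydrodynamic limit of a disordered lattice gas}, Probab. Theory Related Fields {\bf 127}, 535--608 (2003).

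\bibitem{fs} M. Fathi, M. Simon: {\em The gradient flow approach to hydrodynamic limits for the simple exclusion process}, in From Particle Systems to Partial Differential Equations III, Springer (2016).

\bibitem{fnv} T. Franco, A. Neumann, G. Valle: {\em Hydrodynamic limit for a type of exclusion process with slow bonds in dimension $d\ge2$}, J. Appl. Probab. {\bf 48}, 333--351 (2011); arXiv:1005.3079.

\bibitem{ft} T. Franco, M. Tavares: {\em Hydrodynamic limit for the SSEP with a slow membrane}, J. Stat. Phys. {\bf 175}, 233--268 (2019).

\bibitem{fgw} T. Funaki, C. Gu, H. Wang: {\em Quantitative homogenization and hydrodynamic limit of non-gradient exclusion process}, arXiv:2404.12234.

\bibitem{fuy} T. Funaki, K. Uchiyama, H.-T. Yau: {\em Hydrodynamic limit for lattice gas reversible under Bernoulli measures}, IMA Vol. Math. Appl. {\bf 77}, 1--40 (1996).

\bibitem{j} M. Jara: {\em Hydrodynamic limit of the exclusion process in inhomogeneous media}, arXiv:0908.4120.

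\bibitem{kr} S. Karlin, Y. Rinott: {\em Classes of orderings of measures and related correlation inequalities I}, J. Multivariate Anal. {\bf 10}, 467--498 (1980).

\bibitem{kl} C. Kipnis, C. Landim: {\em Scaling Limits of Interacting Particle Systems}, Springer (1999).

\bibitem{lp} J. L. Lebowitz, O. Penrose: {\em Analytic and clustering properties of thermodynamic functions and distribution functions for classical lattice and continuum systems}, Comm. Math. Phys. {\bf 11}, 99--124 (1968).

\bibitem{mo} F. Martinelli, E. Olivieri: {\em Approach to equilibrium of Glauber dynamics in the one phase region I. The attractive case}, Comm. Math. Phys. {\bf 161}, 447--486 (1994).

\bibitem{o} S. Ott: {\em Weak mixing and analyticity of the pressure in the Ising model}, Comm. Math. Phys. {\bf 377}, 675--696 (2020).

\bibitem{q} J. Quastel: {\em Bulk diffusion in a system with site disorder}, Ann. Probab. {\bf 34}, 1990--2036 (2006).

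\bibitem{r} F. Rezakhanlou: {\em Hydrodynamic limit for a system with finite range interactions}, Comm. Math. Phys. {\bf 129}, 445--480 (1990).

\bibitem{ss} E. Sandier, S. Serfaty: {\em Gamma-convergence of gradient flows with applications to Ginzburg--Landau}, Comm. Pure Appl. Math. {\bf 57}, 1627--1672 (2004).

\bibitem{sy} H. Spohn, H.-T. Yau: {\em Bulk diffusivity of lattice gases close to criticality}, J. Stat. Phys. {\bf 79}, 231--241 (1995).

\bibitem{v} S. R. S. Varadhan: {\em Nonlinear diffusion limit for a system with nearest neighbor interactions II}, Pitman Res. Notes Math. {\bf 283}, 75--128 (1993).

\bibitem{vy} S. R. S. Varadhan, H.-T. Yau: {\em Diffusive limit of lattice gas with mixing conditions}, Asian J. Math. {\bf 1}, 623--678 (1997).

\end{thebibliography}
\end{document}
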